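\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\diag}{diag}

\allowdisplaybreaks

\begin{document}

\title[Breathers for nonlinear Maxwell equations]{Existence and asymptotic stability of breathers for nonlinear Maxwell equations on $\R^3$}
\author{Claude}
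\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct time-periodic and quasiperiodic solutions of the full quasilinear Maxwell equations on $\R^3$ that decay in all directions. The admissible media include the homogeneous Kerr medium. Every small and sufficiently regular incoming far field belongs to exactly one small solution of this kind, and in homogeneous media every frequency and every power occurs. These solutions are asymptotically stable. We also justify the approximation by nonlinear curl-curl equations with sharp error, show that the decay rate is optimal, and prove that the planar analogue of the existence result is false.
\end{abstract}

\maketitle

\section{Introduction and main results}

An electromagnetic field in a dielectric without charges and currents satisfies Maxwell's equations
\begin{equation}\label{eq:Maxwell}
 \partial_t D=\nabla\times H,\qquad \partial_t B=-\nabla\times E,\qquad \diver D=\diver B=0\qquad\text{in }\R\times\R^3.
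\end{equation}
The basic model of nonlinear optics closes this system by the instantaneous Kerr law
\begin{equation}\label{eq:Kerr}
 D=\eps(x)E+\chi(x)|E|^2E,\qquad B=\mu(x)H .
\end{equation}
Time-periodic fields are usually studied by inserting $E=\Real(\sE(x)e^{i\omega t})$ and discarding the third harmonic of $|E|^2E$. This leads to the nonlinear curl-curl equation
\begin{equation}\label{eq:curlcurl}
 \nabla\times(\mu^{-1}\nabla\times\sE)-\omega^2\eps\sE=\frac{\omega^2\chi}{4}\big(2|\sE|^2\sE+(\sE\cdot\sE)\ov\sE\big)\qquad\text{in }\R^3
\end{equation}
and, for planar fields, to a nonlinear Helmholtz equation. Behind these reduced equations stands the question whether \eqref{eq:Maxwell},\eqref{eq:Kerr} itself has breathers, that is, time-periodic solutions decaying in all space directions. One would also like to know whether such solutions are stable and whether \eqref{eq:curlcurl} describes them. In this paper we answer these three questions.

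\medskip

Let us recall what is known. Guti\'errez \cite{Gut} found small solutions of the cubic Helmholtz equation close to Herglotz waves. Mandel \cite{Man} extended her fixed point method to general nonlinearities and to curl-curl equations. Without cylindrical symmetry his result requires a nonlinearity that decays in $x$ and grows at most linearly in $\sE$, so the Kerr law is excluded. Scalar Helmholtz equations with prescribed incoming wave were studied further in \cite{GHSZ,GHS,CEW}. For variational results on curl-curl equations see \cite{Med,BDPR}.

Much less is known once all harmonics are kept. For semilinear scalar wave and Klein-Gordon equations, slowly decaying breathers were found by Scheider \cite{Sch} under radial symmetry and by Mandel and Scheider \cite{MaSch} for localized nonlinearities. Plum and Reichel \cite{PlRe} treated a semilinear curl-curl wave equation by means of gradient fields. The results for \eqref{eq:Maxwell},\eqref{eq:Kerr} in \cite{KoRe,OhRe} concern specially structured media and waveguides. There the problem reduces to one space variable, and the fields do not decay in the remaining directions. We are not aware of an earlier construction of breathers in a homogeneous Kerr medium.

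The difficulty is that \eqref{eq:Maxwell},\eqref{eq:Kerr} is a quasilinear hyperbolic system. A fixed point iteration based on the linear resolvent loses a derivative in every step. This loss reflects a real phenomenon: periodic waves tend to steepen and form shocks \cite{Lax}, and Theorem~\ref{thm:non}~(ii) shows that this effect does destroy the breathers in the plane.

\medskip

We write $V=(E,H)\in\R^6$ and $MV:=(\nabla\times H,-\nabla\times E)$, and we let $\diver$ act on both halves of a field with values in $\R^6$. We consider material laws $(D,B)=\Lambda(x)V+P(x,V)$, for which \eqref{eq:Maxwell} reads
\begin{equation}\label{eq:system}
 \partial_t\big(\Lambda V+P(x,V)\big)=MV,\qquad \diver\big(\Lambda V+P(x,V)\big)=0 .
\end{equation}
Our assumption is the following.
\begin{itemize}
\item[(A)] $\Lambda\in C^\infty(\R^3;\R^{6\times6})$ is symmetric, and $\Lambda$ and $\Lambda+(x\cdot\nabla)\Lambda$ are positive definite. We have $P=\nabla_V\Phi$ with $\Phi\in C^\infty(\R^3\times\R^6)$ and $\Phi(x,V)=O(|V|^3)$ as $V\to0$. There is $R_0\geq1$ such that, for $|x|\geq R_0$, we have $\Lambda=I$, $\Phi$ is independent of $x$, and $\Phi=O(|V|^4)$.
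\end{itemize}
The medium is called \emph{homogeneous} if $\Lambda\equiv I$ and $\Phi$ is independent of $x$. Assumption (A) covers \eqref{eq:Kerr} with $\eps=\mu=1$ and constant $\chi$ of either sign. It also admits large anisotropic inhomogeneities and bounded regions with a quadratic nonlinearity. The condition on $\Lambda+(x\cdot\nabla)\Lambda$ is a nontrapping condition known from the linear time-harmonic theory \cite{CMS}.

We treat periodic and quasiperiodic solutions together. Let $d\geq1$ and let $\omega\in\R^d$ have rationally independent components. For $d=1$ this just means $\omega\neq0$. We look for solutions $V(\omega t,x)$, where $V=V(\theta,x)$ is defined on $\T^d\times\R^3$ and $\T=\R/2\pi\Z$ carries the normalized measure. Accordingly $\partial_t=\omega\cdot\nabla_\theta$, and we set $\partial:=(\partial_t,\nabla_x)$. A \emph{breather} is a solution $V\in C^1(\T^d\times\R^3;\R^6)$ of \eqref{eq:system} such that, for some $a>0$,
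\begin{equation}\label{eq:decay}
 |V(\theta,x)|+|\partial V(\theta,x)|\leq \frac{a}{1+|x|}.
\end{equation}
Far fields will be elements of the spaces
$$
 X^m:=\Big\{g\in H^m(\T^d\times S^2;\R^3):\ g(\theta,\xi)\cdot\xi=0,\ \int_{\T^d}g(\theta,\xi)\,d\theta=0\Big\}.
$$
With $r=|x|$ and $\hat x=x/r$, we say that $V$ has the \emph{incoming and outgoing far fields} $g^-,g^+\in X^0$ if
\begin{equation}\label{eq:farfield}
 \lim_{R\to\infty}\frac1R\int_{\T^d\times B_R}\Big|V(\theta,x)-\frac1r\sum_{\pm}\big(g^\pm,\pm\hat x\times g^\pm\big)(\theta\mp\omega r,\hat x)\Big|^2=0 .
\end{equation}
The number $\|g^-\|_2^2$ is the mean \emph{power} arriving from infinity. Distances between fields are measured in the norm
\begin{equation}\label{eq:star}
 \|V\|_*^2:=\sup_{y\in\R^3,\,R\geq1}\frac1R\int_{\T^d\times B_R(y)}|V|^2 .
\end{equation}
Our first result provides the small breathers and shows that they are classified by their incoming far fields.

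\begin{thm}\label{thm:main}
Assume (A), let $\omega$ be as above and let $m\geq 2d+9$ be an integer. Then there are $\delta,a_0,C>0$ with $C\delta\leq a_0$ such that the following holds.
\begin{itemize}
\item[(i)] For every $g\in X^m$ with $\|g\|_{H^m}\leq\delta$ there is a breather $V_g\in C^{m-d-3}$ with incoming far field $g$ that satisfies \eqref{eq:decay} with $a=C\|g\|_{H^m}$. Its outgoing far field satisfies $\|g^+\|_2=\|g\|_2$ and $\|g^+\|_{H^m}\leq C\|g\|_{H^m}$.
\item[(ii)] Every breather has incoming and outgoing far fields. If two breathers $V_1,V_2$ satisfy \eqref{eq:decay} with $a=a_0$, then their incoming far fields $g_1,g_2$ satisfy
$$
 \|g_1-g_2\|_2\leq\|V_1-V_2\|_*\leq C\|g_1-g_2\|_2 .
$$
In particular, $V_g$ is the only such breather with incoming far field $g$.
\end{itemize}
\end{thm}

No symmetry is assumed, the nonlinearity need not decay, and there is no Diophantine condition on $\omega$. In homogeneous media we can also remove the restriction on the power.

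\begin{thm}\label{thm:power}
Assume (A) with a homogeneous medium, and let $d=1$. For all $\omega>0$ and $p>0$ there is a breather of period $2\pi/\omega$ whose incoming far field is of the form $g=\Real(h(\xi)e^{i\theta})$ with $\|g\|_2^2=p$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(a)] In a homogeneous medium, $V_g(\theta,\kappa x)$ is a breather with frequency $\kappa\omega$ and incoming far field $g/\kappa$. Hence every element of $X^m$, of whatever size, is attained at all sufficiently low frequencies $\kappa\omega$.
\item[(b)] The breathers from Theorem~\ref{thm:power} carry large power because they are spread out. Their amplitude is small. We do not know whether breathers of large amplitude exist in the homogeneous Kerr medium.
\end{itemize}
\end{rem}

Next we discuss stability for the initial value problem. The rotation fields
$$
 \Omega_jF:=\big((e_j\times x)\cdot\nabla\big)F-e_j\times F\qquad(j=1,2,3)
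$$
act on both halves of a field, and we put $\|w\|_Z:=\sum_{|\alpha|+|\beta|\leq6}\|\partial_x^\alpha\Omega^\beta w\|_{L^2(\R^3)}$.

\begin{thm}\label{thm:stab}
Let $V$ be a breather from Theorem~\ref{thm:main}~(i) with $\delta$ sufficiently small, or one of those constructed for Theorem~\ref{thm:power}. Then there are $\eta,C>0$ with the following property. If $\|w_0\|_Z\leq\eta$ and $V(0,\cdot)+w_0$ satisfies the divergence condition in \eqref{eq:system}, then \eqref{eq:system} has a unique global solution $V(\omega t,x)+w(t,x)$ with $w\in C(\R;H^6(\R^3))$ and $w(0)=w_0$. It satisfies $\sup_t\|w(t)\|_Z\leq C\|w_0\|_Z$, and there are divergence-free $w_\pm\in L^2(\R^3)$ such that
$$
 \|w(t)\|_{C^1(\R^3)}+\|w(t)-e^{tM}w_\pm\|_{L^2(\R^3)}\to0\qquad\text{as }t\to\pm\infty .
$$
\end{thm}

So a small perturbation produces no shocks, although the background does not decay in time. It is radiated away and the field returns to the same breather.

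\medskip

We now come back to the curl-curl equation. The next result solves \eqref{eq:curlcurl} without symmetry and for nondecaying $\chi$, and it determines how well the solution describes the true field. We denote by $\Pi_1$ the projection onto the Fourier modes $e^{\pm i\theta}$.

\begin{thm}\label{thm:curl}
Assume that \eqref{eq:Kerr} satisfies (A), and let $d=1$, $m\geq11$. Let $g=\Real(he^{i\theta})\in X^m$ with $\tau:=\|g\|_{H^m}\leq\delta$. Then \eqref{eq:curlcurl} has a solution $\sE_h$ such that $\Real\big((\sE_h,\frac i\omega\mu^{-1}\nabla\times\sE_h)e^{i\theta}\big)$ has incoming far field $g$. The electric field $E_g$ of $V_g$ satisfies
$$
 \big|E_g-\Real(\sE_he^{i\theta})\big|\leq\frac{C\tau^3}{1+|x|},\qquad
 \big|\Pi_1E_g-\Real(\sE_he^{i\theta})\big|\leq\frac{C\tau^5}{1+|x|}.
$$
\end{thm}

The order $\tau^3$ is sharp, see Remark~\ref{rem:third}. Finally we show that neither the decay rate nor the dimension can be improved. Here no smallness is assumed.

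\begin{thm}\label{thm:non}
Consider \eqref{eq:Kerr} with $\eps=\mu=1$ and constant $\chi\in\R$.
\begin{itemize}
\item[(i)] Let $V\in C^1(\T^d\times\R^3;\R^6)$ be a nontrivial solution of \eqref{eq:system} with $|V|\leq C(1+|x|)^{-\gamma}$ for some $\gamma>0$. Then $\liminf_{R\to\infty}\frac1R\int_{\T^d\times B_R}|V|^2>0$. In particular, $V$ is neither $o(|x|^{-1})$ nor square integrable.
\item[(ii)] Let $\chi>0$, and let $u\in C^2(\R\times\R^2)$ be a time-periodic solution of
\begin{equation}\label{eq:planar}
 \partial_t^2(u+\chi u^3)=\Delta u,
\end{equation}
which is the equation for planar fields $E=(0,0,u(t,x_1,x_2))$. If $|u|+|\partial_tu|+|\nabla u|+|\partial_\varphi^2u|\leq C(1+|x|)^{-1/2}$, where $\varphi$ is the polar angle, then $u=0$.
\end{itemize}
\end{thm}

The monochromatic approximation of \eqref{eq:planar} is the cubic Helmholtz equation in $\R^2$. It has a continuum of radial solutions with the decay required in (ii), see \cite{MMP}. So in the plane the approximation predicts solutions that Maxwell's equations do not have.

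\medskip

In place of $L^p$-resolvent estimates we use a Limiting Absorption Principle that treats all harmonics at once and tolerates time-dependent perturbations of the principal part. It comes from the conservation laws for energy and momentum. The multipliers are those of Morawetz \cite{Mor} and Perthame and Vega \cite{PeVe}; see \cite{CMS} for linear time-harmonic Maxwell equations. The idea of combining such estimates with translations and rotations is due to Keel, Smith and Sogge \cite{KSS}. Metcalfe and Sogge \cite{MeSo} applied it to quasilinear initial value problems. In those works the decay $|x|^{-1}$ is deduced from the finiteness of the energy. Breathers have infinite energy, and we deduce their decay from the flux of radial momentum through spheres and from the divergence condition.

\medskip

Section~\ref{sec:lin} contains the linear theory. Theorems~\ref{thm:main}--\ref{thm:non} are proved in Sections~\ref{sec:main}--\ref{sec:non}. The proofs of the two main linear estimates are given in Appendix~A and Appendix~B.

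The letter $C$ stands for constants that may vary from line to line, $B_R(y)$ is the open ball in $\R^3$, $B_R:=B_R(0)$, and $\|\cdot\|_2$ is the $L^2$-norm in all variables present.

\section{Herglotz waves and a Limiting Absorption Principle}\label{sec:lin}

We work on $\cT\times\R^3$ in one of two settings.
\begin{itemize}
\item In the \emph{periodic setting}, $\cT=\T^d$ and $\Pi$ is the orthogonal projection onto the modes $e^{i\nu\cdot\theta}$ with $\nu$ in some symmetric subset of $\Z^d$, possibly all of $\Z^d$.
\item In the \emph{Cauchy setting}, $\cT=[0,T]$ and $\Pi=I$. In \eqref{eq:star} we then replace $\T^d$ by $[0,T]$.
\end{itemize}
With $\mathcal A_0:=\cT\times B_1$ and $\mathcal A_j:=\cT\times(B_{2^j}\setminus B_{2^{j-1}})$ we define
$$
 [q]:=\sum_{j\geq0}2^j\sup_{\mathcal A_j}|q|,\qquad
 \|F\|_\#:=\sum_{j\geq0}2^{j/2}\big\||F|+|\partial F|\big\|_{L^2(\mathcal A_j)} .
$$
These definitions give
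\begin{equation}\label{eq:Holder}
 \begin{gathered}
 \int|q||v|^2\leq[q]\|v\|_*^2,\qquad \int(|F|+|\partial F|)|v|\leq\|F\|_\#\|v\|_*,\\
 \|F\|_\#\leq[q]\|v\|_*\quad\text{if }|F|+|\partial F|\leq q|v|.
 \end{gathered}
\end{equation}
In the periodic setting, $\cF$ denotes the space of fields $v$ with $\|v\|_*<\infty$ that have far fields $g^\pm$. The two terms of the sum in \eqref{eq:farfield} are pointwise orthogonal, and for $v=(E,H)\in\cF$ one computes
\begin{equation}\label{eq:flux}
 \begin{aligned}
 \frac1R\int_{\T^d\times B_R}|v|^2&\to2\|g^+\|_2^2+2\|g^-\|_2^2,\\
 \frac1R\int_{\T^d\times B_R}\hat x\cdot(E\times H)&\to\|g^+\|_2^2-\|g^-\|_2^2
 \end{aligned}
\end{equation}
as $R\to\infty$. So $v\mapsto g^\pm$ is a well-defined bounded linear map, and $(\cF,\|\cdot\|_*)$ is a Banach space.

We study fields $v=\Pi v$ that satisfy, in the sense of distributions,
\begin{equation}\label{eq:lin}
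 \partial_tu=Mv,\qquad \diver u=0,\qquad\text{where }u=\Lambda v+\Pi N .
\end{equation}
We write $v_r:=(\hat x\cdot E,\hat x\cdot H)$ and $\Sigma_R:=\T^d\times(B_{R+1}\setminus B_R)$. The constants in this section do not depend on $\Pi$ or $T$. They are also uniform when $\Lambda$ is replaced by
$$
 \Lambda_s:=I+s(\Lambda-I),\qquad 0\leq s\leq1,
$$
because these matrices satisfy (A) uniformly in $s$. The basic estimate is the following.

\begin{prop}\label{prop:basic}
There are $c_0,C>0$ such that the following holds. Let $v=\Pi v$ solve \eqref{eq:lin} with $N=Av+F$, where $A\in C^1(\cT\times\R^3;\R^{6\times6})$ is symmetric, $[\,|A|+|\partial A|\,]\leq c_0$ and $\|F\|_\#<\infty$.
\begin{itemize}
\item[(i)] In the periodic setting assume $v\in\cF$, and put $\fd:=\|g^-\|_2+\|F\|_\#$. Then
$$
 \|v\|_*\leq C\fd,\qquad \int_{\Sigma_R}|v|^2\leq2\int_{\Sigma_R}|v_r|^2+C\fd^2\quad\text{for }R\geq R_0.
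$$
\item[(ii)] In the Cauchy setting assume $v\in C([0,T];L^2)$. Then
$$
 \sup_t\|v(t)\|_2+\|v\|_*\leq C\big(\|v(0)\|_2+\|F(0)\|_2+\|F\|_\#\big).
$$
\end{itemize}
\end{prop}

For higher derivatives we fix a parameter $L\geq1$. It equals $1$ except in connection with Theorem~\ref{thm:power}, where $\Lambda\equiv I$. We let $Z$ run through the operators
$$
 \partial_{\theta_1},\ldots,\partial_{\theta_d}\ \ (\text{or }\partial_t\text{ in the Cauchy setting}),\qquad \partial_{x_j},\qquad L^{-1}\Omega_j\qquad(j=1,2,3).
$$
They commute with $\partial_t$, $M$ and $\Pi$, and they preserve the divergence condition. By $Z^\alpha$ we denote any product of $|\alpha|$ of them. We put $|v|_k:=\sum_{|\alpha|\leq k}|Z^\alpha v|$ and, in the periodic setting with $k\geq d+3$,
$$
 \|v\|_{(k)}:=\sum_{|\alpha|\leq k}\|Z^\alpha v\|_*+\sup_{\T^d\times\R^3}\big(1+L^{-3/2}|x|\big)|v|_{k-d-3}.
$$

\begin{prop}\label{prop:higher}
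Assume $L=1$ or $\Lambda\equiv I$. For each $k$ there are $c_k,C>0$, independent of $L$, such that the following holds. Let $v=\Pi v$ solve \eqref{eq:lin} and let
$$
 Z^\alpha N=AZ^\alpha v+N_\alpha\qquad(|\alpha|\leq k),
$$
where $A\in C^1$ is symmetric and $[\,|A|+|\partial A|\,]\leq c_k$. All sums below run over $|\alpha|\leq k$.
\begin{itemize}
\item[(i)] In the periodic setting let $k\geq d+3$, and let all $Z^\alpha v$ belong to $\cF$, with incoming far fields $g_\alpha$. Then
$$
 \|v\|_{(k)}\leq C\sum\big(\|g_\alpha\|_2+\|N_\alpha\|_\#\big).
$$
\item[(ii)] In the Cauchy setting let all $Z^\alpha v$ belong to $C([0,T];L^2)$. Then
$$
 \sum\Big(\sup_t\|Z^\alpha v(t)\|_2+\|Z^\alpha v\|_*\Big)\leq C\sum\big(\|Z^\alpha v(0)\|_2+\|N_\alpha(0)\|_2+\|N_\alpha\|_\#\big).
$$
\end{itemize}
\end{prop}

These two propositions are proved in the appendices. We now apply the first one in the periodic setting to the vacuum equations with a given polarization $F$,
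\begin{equation}\label{eq:vac}
 \partial_t(v+F)=Mv,\qquad\diver(v+F)=0 .
\end{equation}
Let $g\in X^0$ be smooth with finitely many Fourier modes in $\theta$. The \emph{Herglotz wave}
$$
 \cH g(\theta,x):=\frac1{2\pi}\int_{S^2}\big(\partial_tg,-\xi\times\partial_tg\big)\big(\theta+(x\cdot\xi)\omega,\xi\big)\,d\sigma(\xi)
$$
is a superposition of plane waves and solves \eqref{eq:vac} with $F=0$. By stationary phase, for smooth $b$ and $\lambda\neq0$,
$$
 \frac{i\lambda}{2\pi}\int_{S^2}e^{i\lambda x\cdot\xi}b(\xi)\,d\sigma(\xi)=\frac{e^{i\lambda r}b(\hat x)-e^{-i\lambda r}b(-\hat x)}{r}+O(r^{-2}).
$$
Hence $\cH g=O(r^{-1})$, and $\cH g\in\cF$ has incoming far field $g$. Moreover $Z\cH g=\cH(Zg)$, if we agree that $\partial_{x_j}$ acts on $g$ as $\xi_j\partial_t$.

Next let $F=\sum F_\nu(x)e^{i\nu\cdot\theta}\in L^2$ have compact support and finitely many modes. With $\lambda=\omega\cdot\nu$ and $G_\lambda(x):=e^{-i\lambda|x|}/(4\pi|x|)$ we define the real field $\cR F$ by
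$$
 (\cR F)_\nu:=(\nabla\diver+\lambda^2-i\lambda M)(G_\lambda*F_\nu).
$$
From $M^2=\Delta-\nabla\diver$ and $(\Delta+\lambda^2)G_\lambda=-\delta_0$ we see that $\cR F$ solves \eqref{eq:vac}. The operator $\cR$ commutes with all $Z$. For large $r$ we have $(\cR F)_\nu=r^{-1}e^{-i\lambda r}b_\nu(\hat x)+O(r^{-2})$ with smooth $b_\nu$ and $b_0=0$, and this expansion may be differentiated. The equation then forces $b_\nu=(b,\hat x\times b)$ with tangential $b$. So $\cR F\in\cF$, and its incoming far field is zero.

Let $Q$ be the orthogonal projection in $L^2(\R^3;\R^6)$ onto pairs of gradients, so that $-Q=\nabla\diver\, G_0*$. Then
\begin{equation}\label{eq:split}
 \cR=\cC-Q,
\end{equation}
where $\cC$ acts on each mode by convolution with a locally integrable kernel. Indeed, $\nabla^2(G_\lambda-G_0)$, $\nabla G_\lambda$ and $G_\lambda$ are locally integrable. This splitting corresponds to the one used in \cite{Man} for the curl-curl resolvent.

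\begin{prop}\label{prop:vac}
The maps $\cH$ and $\cR$ extend to bounded linear operators from $X^0$ and from $\{F:\|F\|_\#<\infty\}$, respectively, into $\cF$. The field $\cH g+\cR F$ solves \eqref{eq:vac} and has incoming far field $g$. If $\|F\|_\#<\infty$, then every solution $v$ of \eqref{eq:vac} with $\|v\|_*<\infty$ is of this form.
\end{prop}

\begin{proof}
The first two statements follow by density from Proposition~\ref{prop:basic}~(i) with $\Lambda=I$ and $A=0$. For the last one we may subtract $\cR F$ and assume $F=0$. Then each Fourier coefficient of $v$ satisfies $(\Delta+\lambda^2)v_\nu=0$ and $\sup_{R\geq1}R^{-1}\int_{B_R}|v_\nu|^2<\infty$. For $\nu=0$ this implies $v_0=0$. For $\nu\neq0$ we have $\lambda\neq0$, and by a theorem of Hartman and Wilcox \cite{HaWi} such a solution equals $\int_{S^2}e^{i\lambda x\cdot\xi}b_\nu(\xi)\,d\sigma(\xi)$ for a unique $b_\nu\in L^2(S^2;\C^6)$. The equation $i\lambda v_\nu=Mv_\nu$ gives $b_\nu=(b,-\xi\times b)$ with tangential $b$.

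So the partial sums $\sum_{|\nu|\leq K}v_\nu e^{i\nu\cdot\theta}$ equal $\cH g_K$, where the $g_K\in X^0$ are the partial sums of one Fourier series. By \eqref{eq:flux} we have $\|g_K\|_2\leq\|v\|_*$. Thus $g_K\to g$ in $X^0$ and $v=\cH g$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with the estimates for the nonlinearity. Fix a radial $\zeta\in C_0^\infty(B_2)$ with $\zeta=1$ on $B_1$, and put $P_K(x,V):=\zeta(x/K)P(x,V)$ for $K\geq1$. For a function $\rho:\R^3\to[0,1]$ we set
$$
 q_\rho:=\rho\,\mathbf 1_{B_{R_0}}+\rho^2 .
$$
Notice that $[q_\rho]\leq Ca$ if $\rho=a(1+|x|)^{-1}$ and $a\leq1$. From now on we omit the argument $x$ of $P$.

\begin{prop}\label{prop:nonlin}
Assume (A), $k\geq1$ and $|W|_{k+1}+|v|_{\lfloor(k+1)/2\rfloor}\leq\rho$. Put $N:=P(W+v)-P(W)$ and $A:=\partial_VP(W+v)$. Then $A$ is symmetric, and $N_\alpha:=Z^\alpha N-AZ^\alpha v$ satisfies, for $|\alpha|\leq k$,
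$$
 |A|+|\partial A|\leq Cq_\rho,\qquad |N_\alpha|+|\partial N_\alpha|\leq Cq_\rho|v|_k,\qquad |P(W)|_{k+1}\leq Cq_\rho\,\rho .
$$
The same holds for $sP_K$ in place of $P$, uniformly in $s\in[0,1]$, $K$ and $L$.
\end{prop}

\begin{proof}
The matrix $A$ is a Hessian of $\Phi$. By the chain rule and Taylor's formula, $Z^\alpha(P(V))-\partial_VP(V)Z^\alpha V$ is a finite sum of multilinear expressions
$$
 c(x,V)\big[Z^{\beta_1}V,\ldots,Z^{\beta_j}V\big],\qquad \sum_i|\beta_i|\leq|\alpha|,\quad|\beta_i|\leq\max\{|\alpha|-1,0\}.
$$
Here $j\geq2$ for $|x|<R_0$ and $j\geq3$ for $|x|\geq R_0$. The coefficients and their derivatives are bounded for $|V|\leq1$. The cutoff does not affect this because it is radial. The first and the third estimate follow.

For the second one we take the difference of these identities for $V=W+v$ and $V=W$, and write it as an integral along the segment between the two. Then $N_\alpha$ and $\partial N_\alpha$ consist of products of at least two factors $Z^\beta W$ or $Z^\beta v$, and of at least three if $|x|\geq R_0$. The total order of each product is at most $k+1$. At least one factor is of the form $Z^\beta v$, and all factors of this form have order at most $k$. We bound one of highest order among them by $|v|_k$. The others have order at most $(k+1)/2$. So all remaining factors are bounded by $\rho$.
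\end{proof}

We will use the following consequence of degree theory for strict set contractions \cite[\S9]{Dei}. Let $O$ be a bounded open neighbourhood of $0$ in a Banach space $Y$, and let $\kappa$ be Kuratowski's measure of noncompactness. Let $T:[0,1]\times\ov O\to Y$ be continuous with $\kappa(T([0,1]\times S))\leq\frac12\kappa(S)$ for all $S\subset\ov O$. If $T_0=0$ and no $T_s$ has a fixed point on $\partial O$, then $T_1$ has a fixed point in $O$.

\medskip

\noindent\textbf{Proof of Theorem~\ref{thm:main}:} We take $L=1$ and put $\ell:=m-d-3$, so that $\ell\geq\max\{7,\frac{m+1}2\}$. For later use, Steps 1--4 are carried out with $\Pi P$ in place of $P$ in \eqref{eq:system}, for any $\Pi$ as in Section~\ref{sec:lin} and $g=\Pi g$. The theorem is the case $\Pi=I$. The number $a\in(0,1)$ will be chosen small, and then $\delta$ will be chosen small compared with $a$.

\medskip

\noindent\textit{Step 1: The truncated problem.} Let $K\geq R_0+2$, and let $\Pi_K$ be $\Pi$ followed by the projection onto the modes $|\nu|\leq K$. Choose smooth $g_K=\Pi_Kg_K\in X^m$ with $g_K\to g$ in $H^m$ and $\|g_K\|_{H^m}\leq2\|g\|_{H^m}$. Let $Y$ be the space of all $F=\Pi_KF\in H^m(\T^d\times\R^3;\R^6)$ with support in $\T^d\times\ov B_{2K}$, and put
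$$
 V_F:=\cH g_K+\cR F .
$$
By Section~\ref{sec:lin}, the map $F\mapsto V_F$ is continuous with respect to $\|\cdot\|_{(m)}$. For $|\alpha|\leq m$ the field $Z^\alpha V_F\in\cF$ has incoming far field $Z^\alpha g_K$. For $s\in[0,1]$ we consider the equation
\begin{equation}\label{eq:fix}
 F=s(\Lambda-I)V_F+s\,\Pi_KP_K(V_F).
\end{equation}
If it holds, then $v=V_F$ solves \eqref{eq:lin} with $\Lambda_s$, $\Pi_K$ and $N=sP_K(V_F)$.

The operator $\mathcal L_s:=I+s(\Lambda-I)Q$ is invertible on $Y$. Indeed, writing $QF=\nabla\psi$, the equation $\mathcal L_sF=f$ is equivalent to
$$
 \diver(\Lambda_s\nabla\psi)=\diver f,\qquad F=f-s(\Lambda-I)\nabla\psi .
$$
The Lax-Milgram lemma and elliptic regularity give a unique solution and a bound for $\mathcal L_s^{-1}$ that is independent of $s$ and $K$. By \eqref{eq:split}, equation \eqref{eq:fix} is therefore equivalent to
$$
 F=T_s(F):=s\mathcal L_s^{-1}\Big((\Lambda-I)(\cH g_K+\cC F)+\Pi_KP_K(V_F)\Big).
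$$
We study $T$ on the closure of
$$
 O:=\{F\in Y:\ \|F\|_{H^m}<1,\ \|V_F\|_{(m)}<a\}.
$$
Proposition~\ref{prop:higher} gives $\|\cH g_K\|_{(m)}\leq C\delta$, so $0\in O$.

\medskip

\noindent\textit{Step 2: $T$ is a strict set contraction.} If $\|V\|_{(m)}\leq a$, then $V$ has norm at most $Ca$ in the algebra $H^m(\T^d\times B_1(y))$ for every $y$. So has $\partial_VP_K(V)$, because $\partial_VP_K(0)=0$. Summing over unit balls we get, for $F,F'\in\ov O$,
$$
 \|P_K(V_F)-P_K(V_{F'})\|_{H^m}\leq Ca\|V_F-V_{F'}\|_{H^m(\T^d\times B_{3K})}.
$$
Since $Q$ has norm one on $H^m$, it follows that
\begin{align*}
 \|T_s(F)-T_{s'}(F')\|_{H^m}&\leq Ca\|F-F'\|_{H^m}\\
 &\quad+C\|\cC(F-F')\|_{H^m(\T^d\times B_{3K})}+C_K|s-s'|,
\end{align*}
with $C$ independent of $K$. The operator $\cC:Y\to H^m(\T^d\times B_{3K})$ is compact, because there are finitely many modes and the kernels are locally integrable. So $T$ has the required property if $Ca\leq\frac12$.

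\medskip

\noindent\textit{Step 3: The a priori estimate.} Let $F\in\ov O$ solve \eqref{eq:fix}. We apply Proposition~\ref{prop:nonlin} with $k=m$, $W=0$, $v=V_F$ and $\rho=a(1+|x|)^{-1}$. Together with \eqref{eq:Holder} it gives $[\,|A|+|\partial A|\,]\leq Ca$ and $\|N_\alpha\|_\#\leq Ca\|V_F\|_{(m)}$. Proposition~\ref{prop:higher} now yields $\|V_F\|_{(m)}\leq C\|g\|_{H^m}+Ca\|V_F\|_{(m)}$. For small $a$ we conclude
\begin{equation}\label{eq:apriori}
 \|V_F\|_{(m)}\leq C\|g\|_{H^m},
\end{equation}
and then $\|F\|_{H^m}\leq C\|g\|_{H^m}$ by \eqref{eq:fix}. The constants do not depend on $s$ or $K$. Hence $F\notin\partial O$ if $\delta$ is small. So $T_1$ has a fixed point $F_K$, and $V_K:=V_{F_K}$ satisfies \eqref{eq:apriori}.

\medskip

\noindent\textit{Step 4: The limit $K\to\infty$.} Along a subsequence, $V_K\to V$ weakly in $H^m_{loc}$ and strongly in $C^6_{loc}$. The limit satisfies $V=\Pi V\in C^\ell$ and $\|V\|_{(m)}\leq C\|g\|_{H^m}$. Put $F:=(\Lambda-I)V+\Pi P(V)$. We have $|P_K(V_K)|_6\leq C(1+|x|)^{-3}$, and $\Pi_K\to\Pi$ strongly. So dominated convergence gives $\|Z^\alpha(F_K-F)\|_\#\to0$ for $|\alpha|\leq5$. By Proposition~\ref{prop:vac},
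\begin{equation}\label{eq:repr}
 Z^\alpha V=\cH(Z^\alpha g)+\cR(Z^\alpha F)\in\cF\qquad(|\alpha|\leq5),
\end{equation}
and $V_K\to V$ in $\cF$. For $\Pi=I$ this shows that $V_g:=V$ is a breather with incoming far field $g$.

\medskip

\noindent\textit{Step 5: The outgoing far field.} The outgoing far fields $g_K^+$ of $V_K$ are smooth and converge to $g^+$ in $L^2$. If $Z^\alpha$ is a product of the operators $\partial_{\theta_j}$ and $\Omega_j$, then $Z^\alpha V_K$ has outgoing far field $Z^\alpha g_K^+$. So \eqref{eq:flux} and \eqref{eq:apriori} give $\|g^+\|_{H^m}\leq C\|g\|_{H^m}$. Multiplying \eqref{eq:system} by $V$ we find
$$
 \partial_t\big(\tfrac12V\cdot\Lambda V+V\cdot P(V)-\Phi(V)\big)+\diver(E\times H)=0 .
$$
Hence the flux of $E\times H$ through $\T^d\times\partial B_R$ vanishes for all $R$, and \eqref{eq:flux} gives $\|g^+\|_2=\|g\|_2$. This proves (i).

\medskip

\noindent\textit{Step 6: Classification.} Any breather $V$ has finite norm $\|V\|_*$ and solves \eqref{eq:vac} with $F=(\Lambda-I)V+P(V)$. By \eqref{eq:decay} we have $|F|+|\partial F|\leq C(1+|x|)^{-3}$, so $V\in\cF$ by Proposition~\ref{prop:vac}. Now let $V_1,V_2$ be as in (ii). Their difference $v$ solves \eqref{eq:lin} with
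$$
 N=Av,\qquad A=\int_0^1\partial_VP(V_2+\sigma v)\,d\sigma,\qquad[\,|A|+|\partial A|\,]\leq Ca_0 .
$$
For small $a_0$, Proposition~\ref{prop:basic} gives the upper bound in (ii). The lower bound follows from \eqref{eq:flux}. Finally we decrease $\delta$ so that $C\delta\leq a_0$. \qed

\section{Proof of Theorem~\ref{thm:power}}\label{sec:power}

We perturb a Herglotz wave of power $p$ that is spread evenly over a large ball $B_L$. We obtain it by the classical device of random signs; compare \cite{BuLe}. The operators $Z$ and the norms $\|\cdot\|_{(k)}$ now refer to this large $L$. We take $m=11$ and $R_0=1$. Constants may depend on $\omega$ and $p$, but not on $L$.

\medskip

\noindent\textit{Step 1: The Herglotz wave.} Fix a smooth $g_0=\Real(h_0e^{i\theta})\in X^0$ with $\|g_0\|_2=1$. Let $\Gamma:=\Z^3\cap B_L$ and let $\sigma_y$, $y\in\Gamma$, be independent symmetric random signs. Put
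$$
 g(\theta,\xi):=|\Gamma|^{-1/2}\sum_{y\in\Gamma}\sigma_y\,g_0(\theta-\omega\,y\cdot\xi,\xi),\qquad
 W:=\cH g=|\Gamma|^{-1/2}\sum_{y\in\Gamma}\sigma_yW_y,
$$
where $W_y(\theta,x)=\cH g_0(\theta,x-y)$. Under translation by $y$ the operator $L^{-1}\Omega_j$ becomes $L^{-1}\Omega_j+L^{-1}(e_j\times y)\cdot\nabla$. Since $|y|\leq L$, we get $|W_y|_{m+2}\leq C(1+|x-y|)^{-1}$. Consequently
$$
 |\Gamma|^{-1}\sum_{y\in\Gamma}|W_y|_{m+1}^2\leq \frac{C}{(L+|x|)^{2}},\qquad |W|_{m+2}\leq CL^{3/2}.
$$
By Hoeffding's inequality, the probability that $|W|_{m+1}>(L+|x|)^{-1}\log L$ at a given point is at most $Ce^{-c\log^2L}$. We use this at the polynomially many points of an $L^{-8}$-net in $\T\times B_{L^6}$. Between these points we use the bound for $|W|_{m+2}$, and for $|x|\geq L^6$ we use the triangle inequality. Thus, with probability tending to one as $L\to\infty$,
\begin{equation}\label{eq:rho0}
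 |W|_{m+1}\leq\rho_0:=\begin{cases}C(L+|x|)^{-1}\log L&\text{if }|x|<L^6,\\ CL^{3/2}|x|^{-1}&\text{if }|x|\geq L^6.\end{cases}
\end{equation}
The expectation of $\|g\|_2^2$ is $1$, and that of $\|g\|_2^4$ is at most $3$. By the Paley-Zygmund inequality, $\|g\|_2^2\geq\frac12$ has probability at least $\frac1{12}$. So for large $L$ some choice of signs has both properties. After multiplying $g$ by a number not larger than $\sqrt{2p}$, we have $\|g\|_2^2=p$ and \eqref{eq:rho0}.

\medskip

\noindent\textit{Step 2: The correction.} We use the scheme of Section~\ref{sec:main} with $g_K=g$, $\Pi=I$ and $\Lambda=I$. Thus $T_s(F)=s\Pi_KP_K(W+\cR F)$. This time we take
$$
 O:=\{F\in Y:\ \|F\|_{H^m}<1,\ \|\cR F\|_{(m)}<L^{-7/8}\}.
$$
For $F\in\ov O$ the norm of $W+\cR F$ in $H^m(\T\times B_1(y))$ is at most $CL^{-7/8}$ for all $y$. So Step~2 of Section~\ref{sec:main} applies when $L$ is large.

Let $F=T_s(F)\in\ov O$ and $v:=\cR F$. Then $v$ solves \eqref{eq:lin} with $N=sP_K(W+v)$, and the incoming far fields of all $Z^\alpha v$ vanish. The hypothesis of Proposition~\ref{prop:nonlin} holds with $k=m$ and
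$$
 \rho:=\rho_0+L^{-7/8}\big(1+L^{-3/2}|x|\big)^{-1}.
$$
Summing over dyadic shells, and using the last estimate of Proposition~\ref{prop:nonlin} with $\rho_0$ in place of $\rho$, we obtain
\begin{equation}\label{eq:qL}
 [q_\rho]\leq CL^{-1/4},\qquad \sum_{|\alpha|\leq m}\|Z^\alpha P_K(W)\|_\#\leq CL^{-1}\log^3L .
\end{equation}
Now we write $N=s(P_K(W+v)-P_K(W))+sP_K(W)$. Propositions~\ref{prop:higher} and~\ref{prop:nonlin} give
$$
 \|v\|_{(m)}\leq CL^{-1/4}\|v\|_{(m)}+CL^{-1}\log^3L .
$$
For large $L$ this implies $\|v\|_{(m)}+\|F\|_{H^m}\leq CL^{-1}\log^3L$, so $F\notin\partial O$. Hence $T_1$ has a fixed point for every $K$.

We fix $L$ and let $K\to\infty$ as in Step~4 of Section~\ref{sec:main}. This is possible because $\rho\leq C_L(1+|x|)^{-1}$. The limit is a breather $V$ with incoming far field $g$ and $|V|_7\leq\rho$. \qed

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

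We work in the Cauchy setting and treat $t\geq0$. Negative times are handled in the same way. Put $W(t,x):=V(\omega t,x)$. By \eqref{eq:apriori}, respectively \eqref{eq:qL}, we have $|W|_7\leq\rho_1$ for a function $\rho_1$ such that $[q_{\rho_1}]$ is as small as we wish, provided $\delta$ is small, respectively $L$ is large. The smallness needed below is dictated by Propositions~\ref{prop:higher} and~\ref{prop:nonlin}, whose constants do not depend on $L$. We fix $\delta$, respectively $L$, accordingly. All other constants may now depend on $L$.

\medskip

\noindent\textit{Step 1: Local theory.} The perturbation has to solve the symmetric hyperbolic system
\begin{equation}\label{eq:w}
 \big(\Lambda+\partial_VP(W+w)\big)\partial_tw=Mw-\big(\partial_VP(W+w)-\partial_VP(W)\big)\partial_tW .
\end{equation}
By the standard local theory \cite{Kato75}, small data in $H^6$ give a unique solution $w\in C([0,T];H^6)$. It can be continued as long as its $H^6$-norm stays small. The operators $Z$ commute with $M$. So the usual energy estimates and Gronwall's lemma, applied first to compactly supported approximations of $w_0$, give $Z^\alpha w\in C([0,T];L^2)$ for $|\alpha|\leq6$. Expressing time derivatives by \eqref{eq:w}, we also get $\||w|_6(0)\|_2\leq C\|w_0\|_Z$. The divergence condition is propagated because $\diver M=0$. Hence $w$ solves \eqref{eq:lin} with $N=P(W+w)-P(W)$.

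\medskip

\noindent\textit{Step 2: Global existence.} Sobolev's inequality on $B_2$ and on the sets $[R,R+1]\times S^2$ gives
\begin{equation}\label{eq:Sob}
 (1+|x|)\,|w|_4(t,x)\leq C\||w|_6(t)\|_2 .
\end{equation}
In particular, $b(T):=\sup_{[0,T]\times\R^3}(1+|x|)|w|_3$ is continuous in $T$, and $b(0)\leq C\eta$. Let $\beta>0$ be small and assume $b(T)\leq\beta$. Proposition~\ref{prop:nonlin} applies with $k=6$ and $\rho=\rho_1+\beta(1+|x|)^{-1}$. It gives
$$
 \|N_\alpha\|_\#\leq C[q_\rho]\sum_{|\gamma|\leq6}\|Z^\gamma w\|_*,\qquad\|N_\alpha(0)\|_2\leq C\|w_0\|_Z .
$$
Since $[q_\rho]$ is small, Proposition~\ref{prop:higher}~(ii) yields
\begin{equation}\label{eq:global}
 \sum_{|\alpha|\leq6}\Big(\sup_{t\leq T}\|Z^\alpha w(t)\|_2+\|Z^\alpha w\|_*\Big)\leq C\|w_0\|_Z
\end{equation}
with $C$ independent of $T$. By \eqref{eq:Sob} we get $b(T)\leq C\eta\leq\beta/2$ if $\eta$ is small. By continuity the solution is global, and \eqref{eq:global} holds with $T=\infty$.

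\medskip

\noindent\textit{Step 3: Asymptotics.} By \eqref{eq:global}, both $w$ and $\partial_tw$ belong to $L^2([0,\infty);H^5(B_R))$ for every $R$. So $\|w(t)\|_{H^5(B_R)}\to0$. Together with \eqref{eq:Sob} this gives $\|w(t)\|_{C^1(\R^3)}\to0$.

Put $F:=(\Lambda-I)w+N$. Then $\|F\|_\#<\infty$ on $[0,\infty)$, and in particular $\|F(t)\|_2\to0$. The divergence-free field $u=w+F$ solves $\partial_tu=Mu-MF$. For divergence-free $f\in L^2$, Proposition~\ref{prop:basic}~(ii) gives $\|e^{tM}f\|_*\leq C\|f\|_2$. Since $e^{tM}$ is unitary, Duhamel's formula, \eqref{eq:Holder} and duality show that, for $t_2>t_1$,
$$
 \|e^{-t_2M}u(t_2)-e^{-t_1M}u(t_1)\|_2\leq C\|F\|_{\#,[t_1,\infty)} .
$$
The right hand side tends to zero as $t_1\to\infty$. So $w_+:=\lim_{t\to\infty}e^{-tM}u(t)$ exists and has the required property. \qed

\section{Proof of Theorem~\ref{thm:curl}}\label{sec:curl}

Here $\Lambda=\diag(\eps,\mu)$ and $P(V)=(\chi|E|^2E,0)$. Steps 1--4 of Section~\ref{sec:main} with $\Pi=\Pi_1$ provide a field $V'=\Pi_1V'$ with incoming far field $g$ such that
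$$
 \partial_t\big(\Lambda V'+\Pi_1P(V')\big)=MV',\qquad\diver\big(\Lambda V'+\Pi_1P(V')\big)=0,\qquad\|V'\|_{(m)}\leq C\tau .
$$
We write its electric part as $\Real(\sE_he^{i\theta})$. For $E=\Real(\sE e^{i\theta})$ one has
\begin{equation}\label{eq:cubic}
 |E|^2E=\tfrac14\Real\Big(\big(2|\sE|^2\sE+(\sE\cdot\sE)\ov\sE\big)e^{i\theta}+(\sE\cdot\sE)\sE\,e^{3i\theta}\Big).
\end{equation}
So the magnetic amplitude of $V'$ is $\frac i\omega\mu^{-1}\nabla\times\sE_h$, and $\sE_h$ solves \eqref{eq:curlcurl}.

Put $v:=V_g-V'$. By \eqref{eq:repr}, the fields $Z^\alpha v$ with $|\alpha|\leq5$ lie in $\cF$ and have zero incoming far field. Moreover, $v$ solves \eqref{eq:lin} with $\Pi=I$ and $N=P(V_g)-\Pi_1P(V')$. Since $P$ is cubic, $|N|_6\leq C\tau^3(1+|x|)^{-3}$. Proposition~\ref{prop:higher} with $A=0$ and $k=5$ gives $\|v\|_{(5)}\leq C\tau^3$.

Next, $\Pi_1v$ solves \eqref{eq:lin} with $\Pi=\Pi_1$ and $N=P(V_g)-P(V')$. Now $|N|_5\leq C\tau^2(1+|x|)^{-2}|v|_5$. Proposition~\ref{prop:higher} with $A=0$ and $k=4$ gives $\|\Pi_1v\|_{(4)}\leq C\tau^2\|v\|_{(5)}\leq C\tau^5$. These two bounds contain the asserted pointwise estimates. \qed

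\begin{rem}\label{rem:third}
Let $h=\tau h_0$ with $h_0$ fixed. The same argument gives $\sE_h=\tau\sE_0+O(\tau^3)$, where $\sE_0$ is the solution of the linear problem. By \eqref{eq:cubic}, the amplitude $\sE^{(3)}$ of the third harmonic of $E_g$ satisfies
$$
 \nabla\times(\mu^{-1}\nabla\times\sE^{(3)})-9\omega^2\eps\sE^{(3)}=\tfrac94\omega^2\tau^3\chi\,(\sE_0\cdot\sE_0)\sE_0+O(\tau^5).
$$
So $\sE^{(3)}$ is not $o(\tau^3)$ unless $\chi\,\sE_0\cdot\sE_0$ vanishes identically. For constant $\chi\neq0$ this exception never occurs for nontrivial standing waves $\sE_0(x)\cos(\omega t)$ with real $\sE_0$, which are the waves considered in \cite{Man}.
\end{rem}

\section{Proof of Theorem~\ref{thm:non}}\label{sec:non}

\noindent\textit{Proof of (i):} Put $\Psi:=\frac12|V|^2+\frac\chi4|E|^4$ and $S_{ij}:=\Psi\delta_{ij}-E_iD_j-H_iH_j$. Since $(D,B)\cdot\partial_iV=\partial_i\Psi$, the identity \eqref{eq:mom0} of Appendix~A gives $\partial_t(D\times B)_i+\partial_jS_{ij}=0$. The trace of $S$ is $\operatorname{tr}S=\frac12|V|^2-\frac\chi4|E|^4$. Testing with $x$ we get
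\begin{equation}\label{eq:I}
 I(R):=\int_{\T^d\times B_R}\operatorname{tr}S=R\int_{\T^d\times\partial B_R}\hat x\cdot S\hat x .
\end{equation}
There is $R_1$ such that, for $r\geq R_1$,
$$
 \tfrac14|V|^2\leq\operatorname{tr}S\leq|V|^2,\qquad\hat x\cdot S\hat x\leq\Psi\leq(1+Cr^{-2\gamma})\operatorname{tr}S .
$$
Hence $I(R)\leq R(1+CR^{-2\gamma})I'(R)$ for $R\geq R_1$. If $I(R_2)>0$ for some $R_2\geq R_1$, then integration gives $I(R)\geq cR$ for $R\geq R_2$, with $c>0$. This implies the claim.

Otherwise $I\leq0$ on $[R_1,\infty)$, and so $V\in L^2$. Then the right hand side of \eqref{eq:I} tends to zero along a sequence of radii, whence $\int\operatorname{tr}S=0$. The Fourier coefficients lie in $L^2(\R^3)$ and satisfy $\nabla\times H_\nu=i\lambda D_\nu$ and $\nabla\times E_\nu=-i\lambda H_\nu$, with $\lambda=\omega\cdot\nu$. For $\nu\neq0$, integration by parts gives $\int D_\nu\cdot\ov{E_\nu}=\int|H_\nu|^2$. For $\nu=0$ both sides vanish, since curl-free and divergence-free fields are orthogonal. Thus $\int E\cdot D=\int|H|^2$, and
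$$
 0=\int\big(4\operatorname{tr}S+E\cdot D-|H|^2\big)=\int\big(3|E|^2+|H|^2\big).
$$
This contradicts $V\neq0$.

\medskip

\noindent\textit{Proof of (ii):} The time average of $u$ is harmonic and decays, so it vanishes. Let $\psi$ be the time primitive of $u$ with mean zero. Then $\partial_t(\psi_t+\chi\psi_t^3)=\Delta\psi$, and $y:=r^{1/2}\psi$ solves
\begin{equation}\label{eq:y}
 y_{rr}-y_{tt}=\frac\chi r(y_t^3)_t-\frac1{r^2}\Big(y_{\varphi\varphi}+\frac y4\Big).
\end{equation}
In this proof, subscripts denote derivatives. By assumption, $y,y_t,y_r,y_{tt},y_{rt}$ and $y_{\varphi\varphi}$ are bounded for $r\geq1$.

\medskip

\noindent\textit{Step 1: The far field vanishes.} Fix $\varphi$. With $r=e^s$, $s\geq0$, put
$$
 f^\pm(s,z):=(y_t\pm y_r)(z\mp r,r,\varphi).
$$
These functions are bounded, and periodic with mean zero in $z$. By \eqref{eq:y} they are Lipschitz continuous in $(s,z)$, and
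$$
 \partial_sf^\pm=\pm\frac\chi8\,\partial_z\big(f^\pm(s,z)+f^\mp(s,z\mp2e^s)\big)^3+O(e^{-s}).
$$
Let $s_j\to\infty$. Along a subsequence, $f^\pm(s_j+\cdot,\cdot)$ converges locally uniformly to a Lipschitz function $f^\pm_\infty$ on $\R^2$. By the Riemann-Lebesgue lemma, each power of $f^\mp(s_j+s,z\mp2e^{s_j+s})$ converges weakly to the mean in $z$ of the same power of $f^\mp_\infty$. Let $m^\mp(s)$ be the mean of $(f^\mp_\infty)^2$. We obtain
$$
 \partial_sf_\infty^\pm=\pm\frac{3\chi}8\big((f_\infty^\pm)^2+m^\mp(s)\big)\partial_zf_\infty^\pm\qquad\text{in }\R^2 .
$$
The characteristics of this equation exist for all $s\in\R$ and are disjoint, because the speed is bounded and Lipschitz continuous. The function $f_\infty^\pm$ is constant along each of them. If two characteristics carried different values of $(f^\pm_\infty)^2$, their difference would be a nonconstant affine function of $s$, so they would meet. Hence $f^\pm_\infty$ is constant, and therefore zero. This proves that $y_t,y_r\to0$ as $r\to\infty$, for every $\varphi$ and uniformly in $t$.

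\medskip

\noindent\textit{Step 2: Conclusion.} In the spirit of Kato \cite{Kato59} we consider
$$
 J(r):=\int\Big(\frac{y_r^2+y_t^2}2+\frac{\chi y_t^4}{4r}-\frac{y_\varphi^2}{2r^2}+\frac{y^2}{8r^2}\Big),
$$
where the integral is taken over one period in $t$ and in $\varphi$. Step~1 and dominated convergence give $\limsup_{r\to\infty}J(r)\leq0$. From \eqref{eq:y} we get
$$
 J'=\int\Big(\frac{y_\varphi^2}{r^3}-\frac{\chi y_t^4}{4r^2}-\frac{y^2}{4r^3}\Big),\qquad
 (rJ)'=\int\Big(\frac{y_r^2+y_t^2}2+\frac{y_\varphi^2}{2r^2}-\frac{y^2}{8r^2}\Big).
$$
We have $\int(y^2+y_t^4)\leq C\int y_t^2\leq C(2J+r^{-2}\int y_\varphi^2)$. So there is $r_1$ such that, for $r\geq r_1$,
$$
 J'\geq-Cr^{-2}J,\qquad(rJ)'\geq\frac14\int\big(y_r^2+y_t^2+r^{-2}y_\varphi^2\big).
$$
If $J$ were positive at some $r\geq r_1$, the first inequality would give $\liminf_{r\to\infty}J>0$. Hence $J\leq0$ on $[r_1,\infty)$. The second inequality then shows that $\psi_t$ and $\nabla\psi$ are square integrable over one period times $\R^2$. So we may test the equation for $\psi$ with $x\cdot\nabla\psi$, the boundary terms vanishing along a sequence of radii. In two dimensions this gives $\int(\psi_t^2+\frac\chi2\psi_t^4)=0$, that is, $u=0$. \qed

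\section{Appendix A: Proof of Proposition~\ref{prop:basic}}

\noindent\textit{Step 1: Balance laws.} Write $v=(E,H)$ and $u=(D,B)$, and sum over repeated indices. For $C^1$-fields, $\partial_tu=Mv$ and $\diver u=0$ imply
\begin{equation}\label{eq:mom0}
 \begin{aligned}
 v\cdot\partial_tu&=-\diver(E\times H),\\
 \partial_t(D\times B)_i&=\partial_j(E_iD_j+H_iB_j)-u\cdot\partial_iv .
 \end{aligned}
\end{equation}
For the second identity one uses $((\nabla\times E)\times D)_i=D_j\partial_jE_i-D_j\partial_iE_j$ and its analogue for $H$ and $B$.

Let first $\Pi=I$, so that $u=(\Lambda+A)v+F$. Put
$$
 e:=\tfrac12v\cdot(\Lambda+A)v,\qquad S_{ij}:=(e+F\cdot v)\delta_{ij}-E_iD_j-H_iB_j .
$$
Since $\Lambda+A$ is symmetric, \eqref{eq:mom0} becomes
\begin{align}
 \partial_te+\diver(E\times H)&=-\tfrac12v\cdot(\partial_tA)v-v\cdot\partial_tF,\label{eq:energy}\\
 \partial_t(D\times B)_i+\partial_jS_{ij}&=\tfrac12v\cdot\big(\partial_i(\Lambda+A)\big)v+v\cdot\partial_iF.\label{eq:mom}
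\end{align}
For general $\Pi$ we integrate \eqref{eq:mom0} over $\T^d$. This removes $\partial_t(D\times B)$. All remaining terms that contain $u$ are bilinear in $u$ and $v=\Pi v$, so we may replace $u$ by $(\Lambda+A)v+F$ in them. With this replacement, \eqref{eq:energy} and \eqref{eq:mom} hold after integration over $\T^d$, and this is all we use.

For $v\in L^2_{loc}$ these identities hold in the sense of distributions. Indeed, if $J_\eta$ is a mollifier, then $J_\eta v$ solves the same system with $F$ replaced by $J_\eta F+[J_\eta,\Lambda+A]v$. The commutator term tends to zero in $H^1_{loc}$ by Friedrichs' lemma.

\medskip

\noindent\textit{Step 2: Energy.} By \eqref{eq:Holder},
\begin{equation}\label{eq:err}
 \fe:=\int_{\cT\times\R^3}(|A|+|\partial A|)|v|^2+(|F|+|\partial F|)|v|\leq c_0\|v\|_*^2+\|F\|_\#\|v\|_* .
\end{equation}
Let $\zeta_n$ be the radial function that equals $1$ for $r\leq n$, equals $2-r/n$ for $n\leq r\leq2n$, and vanishes for $r\geq2n$. We test \eqref{eq:energy} with $\zeta_n$ and let $n\to\infty$. In the periodic setting \eqref{eq:flux} gives $\|g^+\|_2^2\leq\|g^-\|_2^2+C\fe$, and therefore
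\begin{equation}\label{eq:bd1}
 \lim_{n\to\infty}\frac1n\int_{\T^d\times B_{2n}}|v|^2\leq C(\fd_0^2+\fe),\qquad\fd_0:=\|g^-\|_2 .
\end{equation}
In the Cauchy setting we use in addition $\|F(t)\|_2^2\leq\|F(0)\|_2^2+C\|F\|_\#^2$ and obtain
\begin{equation}\label{eq:bd2}
 \sup_t\big(\|v(t)\|_2^2+\|u(t)\|_2^2\big)\leq C(\fd_0^2+\fe),\qquad\fd_0:=\|v(0)\|_2+\|F(0)\|_2+\|F\|_\# .
\end{equation}

\medskip

\noindent\textit{Step 3: Momentum.} Let $S^0$ be the tensor $S$ with $A$ and $F$ set to zero, so that $|S-S^0|\leq C(|A||v|^2+|F||v|)$. For a Lipschitz vector field $X$ on $\R^3$ with $|X|\leq1$ and $|\nabla X|\leq C$ put
$$
 \mathcal Q_X:=S^0_{ij}\partial_jX_i+\tfrac12v\cdot\big((X\cdot\nabla)\Lambda\big)v .
$$
We test \eqref{eq:mom} with $\zeta_nX_i$. The term with $\nabla\zeta_n$ and the terms at $t=0$ and $t=T$ are controlled by \eqref{eq:bd1}, respectively \eqref{eq:bd2}. All other terms containing $A$ or $F$ are bounded by $C\fe$. If $\mathcal Q_X\geq0$ for large $|x|$, we may let $n\to\infty$ and get
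\begin{equation}\label{eq:Q}
 \int_{\cT\times\R^3}\mathcal Q_X\leq C(\fd_0^2+\fe).
\end{equation}
In the region where $\Lambda=I$, a radial field $X=\phi(r)\hat x$ gives
\begin{equation}\label{eq:radialX}
 \mathcal Q_X=\phi'(r)\Big(\frac12|v|^2-|v_r|^2\Big)+\frac{\phi(r)}r|v_r|^2,
\end{equation}
and the same formula holds for any other centre. We make three choices.

First let $X=x/\max\{R_0,|x|\}$. Then $\mathcal Q_X\geq0$ outside $B_{R_0}$. Inside $B_{R_0}$ we have $\operatorname{tr}S^0=\frac12v\cdot\Lambda v$, so that $\mathcal Q_X=\frac1{2R_0}v\cdot(\Lambda+(x\cdot\nabla)\Lambda)v$. By (A) and \eqref{eq:Q},
$$
 \int_{\cT\times B_{R_0}}|v|^2\leq C(\fd_0^2+\fe).
$$

Next let $X=(x-y)/\max\{R,|x-y|\}$ with $y\in\R^3$ and $R\geq1$. By \eqref{eq:radialX},
$$
 \mathcal Q_X\geq\frac1{2R}|v|^2\mathbf 1_{B_R(y)}-C|v|^2\mathbf 1_{B_{R_0}} .
$$
Thus $\|v\|_*^2\leq C(\fd_0^2+\fe)$. For small $c_0$, \eqref{eq:err} now gives $\|v\|_*^2+\fe\leq C(\fd_0^2+\|F\|_\#^2)$. This proves the first estimate in (i) and, in view of \eqref{eq:bd2}, part (ii).

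Finally let $X=\phi(r)\hat x$, where $\phi=0$ for $r\leq R$, $\phi=r-R$ on $[R,R+1]$ and $\phi=1$ for $r\geq R+1$. For $R\geq R_0$, \eqref{eq:Q} and \eqref{eq:radialX} give the second estimate in (i). \qed

\section{Appendix B: Proof of Proposition~\ref{prop:higher}}

Let $\fd$ be the sum on the right hand side of the asserted estimate, and put $\mathfrak n:=\sum_{|\alpha|\leq k}\|Z^\alpha v\|_*$. This number is finite by assumption, and
\begin{equation}\label{eq:N}
 \sum_{|\alpha|\leq k}\|Z^\alpha N\|_2\leq C(c_k\mathfrak n+\fd).
\end{equation}

\noindent\textit{Step 1: Integral bounds.} The field $Z^\alpha v$ satisfies the hypotheses of Proposition~\ref{prop:basic} with
$$
 F=N_\alpha+[Z^\alpha,\Lambda]v .
$$
If $\Lambda\equiv I$, the commutator vanishes and we obtain $\mathfrak n\leq C\fd$ as well as (ii).

Otherwise $L=1$. The commutator is a differential operator of order less than $|\alpha|$ with coefficients supported in $\ov B_{R_0}$. It vanishes if $Z^\alpha=\partial_\theta^\beta$ contains only derivatives in the time variables. Hence $\|\partial_\theta^\beta v\|_*\leq C\fd$ for $|\beta|\leq k$. The space derivatives are recovered from
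$$
 Mv=\Lambda\partial_tv+\Pi\partial_tN,\qquad\diver(\Lambda v)=-\Pi\diver N .
$$
The operator $v\mapsto(Mv,\diver(\Lambda v))$ has an injective principal symbol. Indeed, an element $b$ of its kernel at $\xi\neq0$ has the form $(b_1\xi,b_2\xi)$, and then the divergence condition gives $\ov b\cdot\Lambda b=0$. So interior elliptic estimates yield, for $R<R'\leq2R_0$ and $|\beta|+j+1\leq k$,
$$
 \|\partial_\theta^\beta v\|_{L^2(\cT;H^{j+1}(B_R))}\leq C\sum_{|\gamma|\leq|\beta|+1}\|\partial_\theta^\gamma v\|_{L^2(\cT;H^j(B_{R'}))}+C\|N\|_{H^k(\cT\times\R^3)} .
$$
By induction on $j$ and \eqref{eq:N} we get $\|v\|_{H^k(\cT\times B_{R_0})}\leq C(\fd+c_k\mathfrak n)$. This bounds $\|[Z^\alpha,\Lambda]v\|_\#$. In the Cauchy setting the commutator at $t=0$ is bounded in $L^2$ by $C\fd$. Proposition~\ref{prop:basic} now gives $\mathfrak n\leq C(\fd+c_k\mathfrak n)$. For small $c_k$ we again obtain $\mathfrak n\leq C\fd$ and (ii).

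\medskip

\noindent\textit{Step 2: Bounds on shells.} From now on we are in the periodic setting. Let $|\alpha|\leq k-1$ and $U:=Z^\alpha u$. By Step~1 and \eqref{eq:N},
$$
 \|U\|_*\leq C\fd,\qquad\|\Omega_jU\|_*\leq CL\fd .
$$
Since $\diver U=0$, the radial derivative of the radial components $U_r$ is a combination of tangential derivatives of $U$. Therefore
$$
 |\partial_rU_r|\leq\frac Cr\Big(|U|+\sum_j|\Omega_jU|\Big).
$$
So $f(r):=\int_{\T^d\times\partial B_r}|U_r|^2$ satisfies, for $R\geq1$,
$$
 \sup_{[R,2R]}f\leq\int_R^{2R}\Big(\frac fR+|f'|\Big)\,dr\leq\frac CR\int_{\T^d\times B_{2R}}|U|\Big(|U|+\sum_j|\Omega_jU|\Big)\leq CL\fd^2 .
$$
For $|x|\geq R_0$ we have $Z^\alpha v=U-\Pi Z^\alpha N$. Using \eqref{eq:N} we conclude $\int_{\Sigma_R}|(Z^\alpha v)_r|^2\leq CL\fd^2$. The second estimate in Proposition~\ref{prop:basic}~(i) then gives
\begin{equation}\label{eq:shell}
 \int_{\Sigma_R}|Z^\alpha v|^2\leq CL\fd^2\qquad(R\geq R_0,\ |\alpha|\leq k-1).
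\end{equation}

\medskip

\noindent\textit{Step 3: Pointwise bounds.} In dimension $d+3$ the space $H^{d+2}$ embeds into $L^\infty$. Applying this on the sets $\T^d\times B_1(y)$, we get $|v|_{k-d-3}\leq C\fd$ everywhere. We also apply it in polar coordinates on the product of $\T^d\times[R,R+1]$ with a spherical cap of radius $1/L$, after rescaling the cap to unit size. The corresponding part of $\Sigma_R$ has measure comparable to $R^2/L^2$. The rescaled angular derivatives are controlled by the operators $L^{-1}\Omega_j$, up to terms of lower order. So \eqref{eq:shell} yields
$$
 \sup_{\Sigma_R}|v|_{k-d-3}\leq\frac{CL}R\big\||v|_{k-1}\big\|_{L^2(\Sigma_R)}\leq\frac{CL^{3/2}}R\,\fd\qquad(R\geq R_0).
$$
The two pointwise bounds and Step~1 prove (i). \qed

\end{document}
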